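\documentclass[12pt,prd]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Innermost stable circular orbit and ultra-high energy collisions near
magnetized dirty black holes with arbitrary rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the innermost stable circular orbit (ISCO) of a charged particle near a generic axially symmetric black hole in a strong electromagnetic field, without assuming slow rotation. For a nonextremal black hole, ISCO tends to the horizon if and only if the electric field vanishes on the equator of the horizon. Near this condition, the radius of ISCO, the velocity on it and the collision energy $E_{c.m.}$ follow from one model-independent quartic equation, with an error bound uniform in the surface gravity. The known slow-rotation regimes are its limiting cases, and one of them proves to be vertically unstable. If instead the electrostatic potential vanishes in the equatorial plane, the retrograde ISCO tends to the static limit and is vertically stable. Its Killing energy decreases with the field strength $b$ as $b^{-1/3}$, while a plunge from it gives $E_{c.m.}\propto b^{1/2}$ for any nonzero spin. The known ISCO process with bounded Killing energy gives $b^{1/4}$ and needs vanishing spin. Both situations occur for the Kerr metric in a uniform field. We also treat extremal horizons and the exact magnetized Kerr-Newman solution.
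\end{abstract}

\maketitle

\section{Introduction}

The innermost stable circular orbit (ISCO) \cite{bpt} is where a particle that slowly loses energy begins its fall into a black hole. It therefore supplies natural initial data for collisions with a large energy $E_{c.m.}$ in the centre of mass frame \cite{bsw,hk}. For a particle with charge $q$ and mass $m$ near a black hole of mass $M$ in a magnetic field $B$, this orbit is controlled by the parameter $b=qBM/m$, which can be huge even if the field does not affect the metric. In the Schwarzschild case, ISCO tends to the horizon as $b\rightarrow \infty $ \cite{fs}. Frolov showed that collisions there give $E_{c.m.}\propto b^{1/4}$, with both Killing energies bounded \cite{fr}.

Rotation seemed to spoil this process. Igata, Harada and Kimura \cite{ihk} found that in the Kerr metric ISCO stays away from the horizon and its energy diverges with $b$. They suggested that Frolov's process is unstable against spin. Zaslavskii \cite{z} extended the analysis to dirty (surrounded by matter) black holes and concluded that rotation destroys the near-horizon ISCO for nonextremal and extremal horizons alike. He treated slow rotation by two separate expansions, showed that backreaction bounds $E_{c.m.}$ in the static Ernst metric, and left its rotating counterpart open. Both papers analyze ISCO for a potential whose only contravariant component is $A^{\phi }$, and test radial stability only.

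Other work deals with particular or static backgrounds. Marginally stable orbits and epicyclic frequencies in the magnetized Kerr metric were studied in \cite{ao,tsk}. An independent black hole charge was included, mainly numerically, in \cite{hh,az}. Radial and vertical stability of zero-energy orbits around an uncharged magnetized Kerr black hole was examined in \cite{gu}. A near-horizon approximation for the static magnetized case was developed in \cite{bf}, and spherically symmetric metrics with a general force were considered in \cite{oz}. It is also known that large $E_{c.m.}$ is compatible with fixed Killing energies if the constants of motion are chosen freely and are not tied to a stable orbit \cite{gp,z2}.

The aim of the present paper is to remove the restriction to slow rotation. We keep both $A_{t}$ and $A_{\phi }$ arbitrary and obtain two main results, which to our knowledge are new.

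First, the obstacle found in \cite{ihk,z} is the electric field on the equator of the horizon. When this field vanishes, ISCO tends to the horizon for any rotation. When it is small, the orbit is given by eqs. (\ref{quartic}), (\ref{isco}) below.

Second, a rotating black hole admits an ISCO process with bounded Killing energy in which $E_{c.m.}\propto b^{1/2}$, so that the exponent of \cite{fr} is doubled. This is expressed by eqs. (\ref{sl}), (\ref{Hsl}). The mechanism of the final collision is that of Grib and Pavlov \cite{gp}. The new point is that ISCO provides the required constants of motion by itself.

Secs. II and III contain the basic equations. Sec. IV treats ISCO near a nonextremal horizon, Sec. V near the static limit, and Sec. VI near an extremal horizon. Collisions are considered in Secs. VII and VIII, and backreaction in Sec. IX. Sec. X gives a summary. The estimates of remainders are collected in the Appendix. We put $G=c=1$.

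\section{Metric and equations of motion}

We take the metric
\begin{equation}
ds^{2}=-N^{2}dt^{2}+\frac{d\rho ^{2}}{A}+R^{2}(d\phi -\omega dt)^{2}+g_{\theta }d\theta ^{2}
\end{equation}
and the potential $A_{t}dt+A_{\phi }d\phi $. All functions depend on $\rho $ and $\theta $ only and are even under $\theta \rightarrow \pi -\theta $. The radial coordinate is chosen so that $A=N^{2}$ in the equatorial plane. The Einstein equations are not imposed, so the field may be a test one or may contribute to the metric.

Let $e=q/m$, and let $\mathcal{E}=E/m$ and $\mathcal{L}=L/m$ be the conserved specific energy and angular momentum. We define
\begin{equation}
j=u_{\phi }=\mathcal{L}-eA_{\phi },\quad \beta =\frac{j}{R},\quad \gamma =\sqrt{1+\beta ^{2}},\quad v=\frac{\beta }{\gamma },\quad X=m(\mathcal{E}+eA_{t}-\omega j).
\end{equation}
With a dot denoting the proper time derivative, we have
\begin{equation}
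\dot{t}=\frac{X}{mN^{2}}>0,\qquad \frac{\dot{\rho}^{2}}{A}+g_{\theta }\dot{\theta}^{2}=\frac{X^{2}}{m^{2}N^{2}}-\gamma ^{2}.  \label{motion}
\end{equation}
Hence motion is confined to the region $\mathcal{E}\geq U$, where
\begin{equation}
U=-eA_{t}+\omega j+N\gamma .  \label{U}
\end{equation}
On a circular orbit, $v$ is the velocity relative to the zero angular momentum observer (ZAMO) \cite{bpt}, $\dot{t}=\gamma /N$, and the angular velocity is $\Omega =\omega +Nv/R$.

From now on, all quantities are evaluated at $\theta =\pi /2$. A prime denotes $\partial _{\rho }$ at fixed $\mathcal{L}$. The subscripts ``+'' and ``0'' refer to the horizon and to ISCO. The field is described by two functions,
\begin{equation}
F=A_{t}^{\prime }+\omega A_{\phi }^{\prime },\qquad H=\frac{A_{\phi }^{\prime }}{R}.
\end{equation}
ZAMO measures a radial electric field $F$ and a vertical magnetic field $NH$, so $\frac{1}{2}F_{\mu \nu }F^{\mu \nu }=N^{2}H^{2}-F^{2}$. We assume $H_{+}\neq 0$ and choose the direction of $\phi $ so that $eH_{+}>0$. Then $\omega $ can have either sign.

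\section{Equations determining ISCO}

A circular orbit obeys $U=\mathcal{E}$ and $U^{\prime }=0$, where
\begin{equation}
U^{\prime }=-eF+\omega ^{\prime }R\beta +N^{\prime }\gamma +Nv\beta ^{\prime },\qquad \beta ^{\prime }=-eH-\beta \frac{R^{\prime }}{R}.  \label{U1}
\end{equation}
Radial and vertical perturbations decouple because of the reflection symmetry. The orbit is radially stable if $U^{\prime \prime }>0$, vertically stable if $U_{\theta \theta }>0$, and unstable if either quantity is negative. By ISCO we mean the circular orbit of least radius with $U^{\prime \prime }\geq 0$. Its vertical stability is checked separately.

Let $x=\rho -\rho _{+}$ and $N^{2}=2\kappa x+O(x^{2})$, where $\kappa >0$ is the surface gravity. We measure lengths in a fixed unit, say $M$, and assume regularity in the following sense. On some interval $0\leq x\leq x_{\ast }$, the functions
\begin{equation}
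N^{2},\quad \ln R,\quad \ln g_{\theta },\quad \omega ,\quad H/H_{+},\quad (F-F_{+})/H_{+}  \label{reg}
\end{equation}
and their first three radial derivatives are bounded by a constant $K$. So are $N_{\theta \theta }/N$, $\omega _{\theta \theta }/N$ and $R_{\theta \theta }$. In Secs. III and IV, the constants implied by the symbol $O$ depend only on $K$ and $x_{\ast }$. They do not depend on $e$, $\kappa $, $F_{+}$ or $\beta $.

We introduce
\begin{equation}
l=\frac{N}{\kappa },\qquad \epsilon =\frac{1}{\sqrt{e\kappa H_{+}}},\qquad f=\frac{F_{+}}{\kappa H_{+}},\qquad w=\frac{l^{2}}{\epsilon ^{2}},\qquad w_{c}=\frac{\gamma }{1-v}.
\end{equation}
To leading order, $l$ is the proper distance to the horizon. The strong field limit is $\epsilon \rightarrow 0$. The quantity $|f|$ is a property of the background alone. By ``the layer'' we mean the region $0<l\leq l_{\ast }$ adjacent to the horizon, where $l_{\ast }$ is a sufficiently small constant determined by $K$ and $x_{\ast }$.

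It is shown in the Appendix that in the layer
\begin{align}
lU^{\prime } &=\gamma -vw-\frac{f}{l}w+O(l)(\gamma +w),  \label{e1} \\
\kappa l^{3}U^{\prime \prime } &=\frac{1}{\gamma ^{3}}\left( w+\frac{\gamma }{1+v}\right) \left[ w-w_{c}+O(l)(w+w_{c})\right] ,  \label{e2} \\
lR\,\partial _{\mathcal{L}}U^{\prime } &=v-\frac{w}{\gamma ^{3}}+O(l)\left( 1+\frac{w}{\gamma ^{3}}\right) .  \label{eL}
\end{align}
If $\gamma \leq 3w$, we also have
\begin{equation}
\kappa ^{2}l^{5}U^{\prime \prime \prime }=3\left( 1+\frac{w^{2}}{\gamma ^{4}}\right) \left[ \gamma +vw+O(l)w\right] .  \label{e3}
\end{equation}
Apart from its contribution to $F_{+}$, frame dragging enters these formulas only through the remainders.

\section{Nonextremal black hole with arbitrary rotation}

\subsection{Minimal distance to the horizon}

Consider any circular orbit in the layer with $U^{\prime \prime }\geq 0$. Since $w_{c}\geq \gamma /2$, eq. (\ref{e2}) gives
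\begin{equation}
w\geq w_{c}[1-O(l)],\qquad \gamma \leq 3w,\qquad l\geq \epsilon /\sqrt{3}.  \label{apr}
\end{equation}
Dividing (\ref{e1}) by $w$, we obtain
\begin{equation}
\frac{f}{l}=\frac{F_{+}}{NH_{+}}=\frac{\gamma }{w}-v+O(l).  \label{bal}
\end{equation}
By (\ref{apr}), $0<\gamma /w\leq 1-v+O(l)$. Therefore
\begin{equation}
-1-O(l)\leq \frac{F_{+}}{NH_{+}}\leq 3+O(l).  \label{gap}
\end{equation}
Thus, whatever the charge of the particle, there is no radially stable circular orbit with $l<\min (l_{\ast },|f|/4)$.

\subsection{Existence and position of ISCO}

Now let
\begin{equation}
\delta \equiv \epsilon +|f|\ll l_{\ast },\qquad \sigma \equiv \frac{f}{\epsilon }=\frac{eF_{+}}{\sqrt{e\kappa H_{+}}}.
\end{equation}
No restriction is placed on $\sigma $. It is positive for electric repulsion and negative for attraction.

We first show that ISCO exists. At $l=l_{\ast }$ the quantity $w$ is large, so by (\ref{e1}) $U^{\prime }$ has opposite signs at $v=-1/2$ and $v=1/2$. Hence there is a circular orbit at this radius, and it has $U^{\prime \prime }>0$ by (\ref{e2}). The set of circular orbits in the layer with $U^{\prime \prime }\geq 0$ is therefore not empty. By (\ref{apr}) it is compact in the $(l,\beta )$ plane, so it contains an orbit of least radius.

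Since $w_{c}=\gamma ^{3}(1+v)$, eqs. (\ref{eL}) and (\ref{apr}) give $lR\,\partial _{\mathcal{L}}U^{\prime }\leq -1+O(l)<0$ on this set. By the implicit function theorem, each of its orbits belongs to a smooth family $\mathcal{L}(\rho )$ of circular orbits. If the innermost one had $U^{\prime \prime }>0$, this family would contain stable orbits of smaller radius. Hence $U^{\prime \prime }=0$ on ISCO, and (\ref{e2}), (\ref{bal}) become
\begin{equation}
w=\frac{\gamma }{1-v}[1+O(l)],\qquad \frac{F_{+}}{NH_{+}}=1-2v+O(l).  \label{marg}
\end{equation}
If $|1-2v|\leq 1/2$, the first relation gives $l=O(\epsilon )$. Otherwise the second gives $l=O(|f|)$. In both cases $l_{0}=O(\delta )$.

To solve (\ref{marg}), we put $\zeta ^{4}=(1+v)/(1-v)$ with $\zeta >0$. Then
\begin{equation}
\sqrt{w_{c}}=\frac{\zeta ^{4}+1}{2\zeta },\qquad S\equiv (1-2v)\sqrt{w_{c}}=\frac{3-\zeta ^{4}}{2\zeta },\qquad \frac{dS}{d\ln \zeta }=-3\sqrt{w_{c}}.
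\end{equation}
As $\sigma =\sqrt{w}f/l$, eqs. (\ref{marg}) give $\sigma =S+O(\delta )\sqrt{w_{c}}$. The function $S$ decreases from $+\infty $ to $-\infty $, and $|d\ln \sqrt{w_{c}}/d\ln \zeta |\leq 3$. The remainder therefore shifts $\ln \zeta $ by $O(\delta )$, uniformly in $\sigma $.

Thus, \emph{if $\zeta $ is the unique positive root of}
\begin{equation}
\zeta ^{4}+2\sigma \zeta -3=0,  \label{quartic}
\end{equation}
\emph{then, with relative error $O(\delta )$, ISCO has}
\begin{equation}
x_{0}=\frac{(\zeta ^{4}+1)^{2}}{8\zeta ^{2}eH_{+}},\qquad N_{0}=\frac{\zeta ^{4}+1}{2\zeta Z},\qquad \gamma _{0}=\frac{\zeta ^{4}+1}{2\zeta ^{2}},\qquad Z\equiv \sqrt{\frac{eH_{+}}{\kappa }}.  \label{isco}
\end{equation}
The velocity is $v_{0}=(\zeta ^{4}-1)/(\zeta ^{4}+1)+O(\delta )$. For $F_{+}=0$ we have $\zeta ^{4}=3$, so that
\begin{equation}
x_{0}\approx \frac{2}{\sqrt{3}eH_{+}},\qquad v_{0}\approx \frac{1}{2}  \label{crit}
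\end{equation}
for any rotation. For $\sigma \rightarrow +\infty $ we find $N_{0}\approx F_{+}/(3H_{+})$, and for $\sigma \rightarrow -\infty $ we find $N_{0}\approx |F_{+}/H_{+}|$. Both constants in (\ref{gap}) are therefore sharp.

Combining (\ref{gap}) and (\ref{crit}), we arrive at the criterion: \emph{in a fixed nonextremal background, ISCO tends to the horizon as $|e|\rightarrow \infty $ if and only if $F_{+}=0$.} Equivalently, the field in the equatorial plane must remain magnetically dominated down to the horizon.

For the potential $A^{\phi }=B/2$, $A^{t}=0$ used in \cite{z}, one has $A_{t}=-\omega A_{\phi }$ and $F=-\omega ^{\prime }BR^{2}/2$. With this choice, differential rotation produces $F_{+}\neq 0$, which explains the negative result obtained there.

We will need two more properties. By (\ref{marg}), $\gamma +vw=w[1+O(l)]$, so (\ref{e3}) gives $U^{\prime \prime \prime }>0$ on ISCO. Since $d\mathcal{L}/d\rho =-U^{\prime \prime }/\partial _{\mathcal{L}}U^{\prime }=0$ there, $U^{\prime \prime }$ increases along the family, and the orbits just outside ISCO are radially stable. Also, $U<\mathcal{E}_{0}$ just inside ISCO. If $U$ returned to the value $\mathcal{E}_{0}$ further in, it would have a local minimum inside ISCO, which is impossible. Hence a particle with $\mathcal{E}_{0}$ and $\mathcal{L}_{0}$ plunges to the horizon without a turning point.

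\subsection{Vertical stability}

Differentiation of (\ref{U}) gives
\begin{equation}
U_{\theta \theta }=-e(A_{t,\theta \theta }+\Omega A_{\phi ,\theta \theta })+\gamma \left( N_{\theta \theta }+Rv\omega _{\theta \theta }-Nv^{2}\frac{R_{\theta \theta }}{R}\right) .  \label{Uth}
\end{equation}
In all statements on vertical stability, we assume that there are no background charges or currents at the position of the orbit. The Maxwell equations $\partial _{i}(\sqrt{-g}F^{it})=\partial _{i}(\sqrt{-g}F^{i\phi })=0$ then give, with $Y=\sqrt{g_{\theta }}$,
\begin{equation}
A_{t,\theta \theta }+\omega A_{\phi ,\theta \theta }=-\frac{N^{2}Y}{R}(YRF)^{\prime },\qquad \frac{A_{\phi ,\theta \theta }}{R}=-Y(YN^{2}H)^{\prime }+Y^{2}R\omega ^{\prime }F.  \label{max}
\end{equation}
Consequently,
\begin{equation}
\frac{U_{\theta \theta }}{N}=evY(YN^{2}H)^{\prime }+e\frac{NY}{R}(YRF)^{\prime }-evY^{2}R\omega ^{\prime }F+O(\gamma ).
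\end{equation}
For an orbit in the layer with $U^{\prime \prime }\geq 0$, we have $F=O(NH_{+})$ by (\ref{gap}) and $\gamma \leq 3l^{2}/\epsilon ^{2}$ by (\ref{apr}). The first term equals $2g_{\theta }v\epsilon ^{-2}[1+O(l^{2})]$, and each of the others is $O(l)\epsilon ^{-2}$. Thus
\begin{equation}
U_{\theta \theta }=\frac{2g_{\theta }N}{\epsilon ^{2}}[v+O(l)].  \label{vert}
\end{equation}
The value $v=0$ corresponds to $\zeta =1$, that is, to $\sigma =1$. Therefore \emph{ISCO is vertically stable for $\sigma <1-O(\delta )$ and vertically unstable for $\sigma >1+O(\delta )$.}

\subsection{Kerr metric}

Consider a Kerr black hole with spin parameter $a=a_{\ast }M$ and test charge $Q$ in an asymptotically uniform field $B$ \cite{wald}. In the equatorial plane, $d\rho =r\,dr/R$ and
\begin{equation}
A_{t}=-\frac{Q-aMB}{r},\qquad A_{\phi }=\frac{B}{2}(r^{2}+a^{2})+\frac{a(Q-aMB)}{r},  \label{wald}
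\end{equation}
where $A_{t}$ is normalized to vanish at infinity. Using $R_{+}=2M$ and $\omega _{+}=a/(2Mr_{+})$, we find
\begin{equation}
F_{+}=\frac{Q-Q_{c}}{r_{+}^{2}},\qquad Q_{c}=-aB\sqrt{M^{2}-a^{2}}.
\end{equation}
For $Q=Q_{c}$ we have $H_{+}=2MB/r_{+}$. With $\kappa =\sqrt{M^{2}-a^{2}}/(2Mr_{+})$, this gives
\begin{equation}
r_{0}-r_{+}\approx \frac{2M}{\sqrt{3}\,b},\qquad Z^{2}=\frac{4b}{\sqrt{1-a_{\ast }^{2}}}.  \label{kerr}
\end{equation}
The Schwarzschild formula for $r_{0}-r_{+}$ thus holds for every spin. The constant $K$ can be chosen independently of $a$, so the only condition is $b\sqrt{1-a_{\ast }^{2}}\gg 1$.

The potential of \cite{ihk,z} corresponds to $Q=2aMB$. For slow rotation it gives $\sigma \approx \frac{3}{2}a_{\ast }\sqrt{b}$. From (\ref{isco}) we obtain
\begin{equation}
\frac{r_{0}-r_{+}}{M}\approx \frac{2}{\sqrt{3}\,b}-\frac{2a_{\ast }}{3^{1/4}\sqrt{b}}\quad (|\sigma |\ll 1),\qquad \frac{r_{0}-r_{+}}{M}\approx \frac{a_{\ast }^{2}}{8}\quad (\sigma \gg 1).
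\end{equation}
These agree with eqs. (50) and (53) of \cite{ihk}, and they describe the regimes of extremely slow and modestly slow rotation of \cite{z}. According to (\ref{vert}), ISCO becomes vertically unstable at $a_{\ast }\sqrt{b}\approx 2/3$. In particular, it is unstable throughout the second regime.

For $Q=0$ and $0<a_{\ast }\ll 1$, eq. (\ref{isco}) gives $r_{0}-r_{+}\approx Ma_{\ast }^{2}/72$ as $b\rightarrow \infty $. The approach to the horizon seen numerically in \cite{az} therefore stops at a small nonzero distance.

\section{ISCO near the static limit}

Now we turn to a different class of fields. Let the background be fixed and smooth, with $A_{t}=0$ in the equatorial plane. Then $\mathcal{E}=-u_{t}$, so the Killing energy has no electrostatic part. We denote
\begin{equation}
h=-g_{tt}=N^{2}-\omega ^{2}R^{2},\qquad p=g_{t\phi }=-\omega R^{2}.
\end{equation}
We assume that there is an ergoregion: $h<0$ for $\rho _{+}\leq \rho <\rho _{s}$, with $h(\rho _{s})=0$ and $h^{\prime }(\rho _{s})>0$. We also assume $H\neq 0$ on $[\rho _{+},\rho _{s}]$. The horizon may be extremal or not.

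Since $p^{2}=R^{2}(N^{2}-h)$, the function $p$ has no zeros on this interval. We take the sign of the particle's charge for which $p>0$ in our convention $eH>0$. The black hole then rotates in the negative direction. We look for ISCO among retrograde orbits, $\Omega >0$, as $|e|\rightarrow \infty $. The subscript ``s'' refers to $\rho _{s}$, and the large parameter is
\begin{equation}
T=\left( \frac{eRH}{ph^{\prime }}\right) _{s}^{1/3}.
\end{equation}

\subsection{Radius and energy}

For a circular orbit, the normalization of the four-velocity and the radial force balance read
\begin{equation}
\dot{t}^{-2}=h-2p\Omega -R^{2}\Omega ^{2},\qquad 2eRH\Omega =\dot{t}\left[ h^{\prime }-2p^{\prime }\Omega -(R^{2})^{\prime }\Omega ^{2}\right] .  \label{circ}
\end{equation}
The first equation excludes retrograde orbits with $\rho \leq \rho _{s}$ and gives $\Omega <h/(2p)$ just outside $\rho _{s}$. Near $\rho _{s}$ we use $\eta =T^{2}h$ as the radial coordinate. It will suffice to consider $0\leq \eta \leq 3$. Eliminating $\Omega $ from (\ref{circ}), we get
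\begin{equation}
\eta =\frac{T^{2}}{\dot{t}^{2}}+\frac{\dot{t}}{T}\left[ 1+O(T^{-2})\right] .
\end{equation}
Hence $1/2\leq \dot{t}/T\leq 4$ on every retrograde orbit in this region. Since $\mathcal{E}=\dot{t}(h-p\Omega )$ and $j=\dot{t}(p+R^{2}\Omega )$, the quantities $\hat{E}=T\mathcal{E}$ and $j/(p_{s}T)$ are bounded on such orbits, and the latter is bounded away from zero.

Integration of $j^{\prime }=-eRH$ gives $j/(p_{s}T)=y+O(T^{-2})$, where $y=\hat{L}-\eta $ and $\hat{L}=j_{s}/(p_{s}T)$. The radial equation (\ref{motion}) is
\begin{equation}
R^{2}\dot{\rho}^{2}=R^{2}\mathcal{E}^{2}+2p\mathcal{E}j-h(j^{2}+R^{2})-p^{2}.  \label{rad}
\end{equation}
In the new variables it becomes
\begin{equation}
\frac{R^{2}\dot{\rho}^{2}}{p_{s}^{2}}\equiv P=2\hat{E}y-\eta y^{2}-1+O(T^{-2}).  \label{P}
\end{equation}
The function $P$ is smooth in $\eta $, $\hat{E}$, $\hat{L}$ and $T^{-2}$, so the remainder may be differentiated.

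Circular orbits obey $P=dP/d\eta =0$, where the derivative is taken at fixed $\hat{E}$ and $\hat{L}$. For given $y$, these equations are to leading order linear in $\hat{E}$ and $\eta $, with determinant $2y^{2}\neq 0$. The orbits therefore form a single curve. Up to terms $O(T^{-2})$,
\begin{equation}
\eta =y+\frac{1}{y^{2}},\qquad \hat{E}=\frac{1}{y}+\frac{y^{2}}{2},\qquad \frac{d^{2}P}{d\eta ^{2}}=2\left( y-\frac{1}{y^{2}}\right) .
\end{equation}
Radial stability means $d^{2}P/d\eta ^{2}<0$, that is, $y<1$. On this branch both the radius and the energy decrease as $y$ grows. The branch ends at the simple zero $y=1+O(T^{-2})$, where $\hat{L}\approx 3$.

Thus \emph{the retrograde ISCO tends to the static limit and its Killing energy tends to zero.} With relative error $O(T^{-2})$,
\begin{equation}
h(\rho _{0})=\frac{2}{T^{2}},\qquad \mathcal{E}_{0}=\frac{3}{2T},\qquad \dot{t}_{0}=T.  \label{sl}
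\end{equation}

\subsection{Vertical stability and plunge}

We substitute $F=-pH/R$ and $N^{2}=h-\omega p$ into (\ref{max}). This gives the exact relation
\begin{equation}
A_{t,\theta \theta }=\frac{g_{\theta }H}{R}(hp^{\prime }-ph^{\prime }).
\end{equation}
On ISCO, the quantities $eh$, $e\Omega $ and $\gamma =N\dot{t}$ are $O(T)$. Then (\ref{Uth}) yields
\begin{equation}
U_{\theta \theta }=\left( \frac{eHg_{\theta }ph^{\prime }}{R}\right) _{s}+O(T).
\end{equation}
The first term is positive and of order $T^{3}$, so the orbit is vertically stable.

Next, we show that a particle with the constants of this orbit reaches the horizon. The function $P$ has a triple zero on ISCO, and $d^{3}P/d\eta ^{3}=-6+O(T^{-2})$. Hence $P>0$ for $0\leq \eta <\eta _{0}$.

In the ergoregion, (\ref{rad}) gives $R^{2}\dot{\rho}^{2}\geq p(2\mathcal{E}_{0}j-p)$. The quantity $j$ grows inwards, and $2\mathcal{E}_{0}j_{s}\rightarrow 9p_{s}$. Therefore $\dot{\rho}^{2}>0$ in a fixed neighborhood of $\rho _{s}$ in which $p<8p_{s}$. In the rest of the ergoregion, $\mathcal{E}_{0}j$ is of order $T^{2}$, and again $\dot{\rho}^{2}>0$. The particle arrives at the horizon with
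\begin{equation}
j_{+}=e\Psi \left[ 1+O(T^{-2})\right] ,\qquad \Psi =A_{\phi }(\rho _{s})-A_{\phi }(\rho _{+}).  \label{flux}
\end{equation}
Here $2\pi \Psi $ is the magnetic flux through the equatorial section of the ergoregion.

\subsection{Kerr metric}

By (\ref{wald}), $A_{t}$ vanishes in the equatorial plane if $Q=aMB$, which is half of the Wald charge. This property was noted in \cite{az}. Then $H=B$, and our assumptions hold for all $0<|a|\leq M$ and $qBa<0$. With $h=1-2M/r$ and $p=2M|a|/r$, we obtain $T^{3}=4b/|a_{\ast }|$ and
\begin{equation}
r_{0}\approx 2M+4M\left( \frac{|a_{\ast }|}{4b}\right) ^{2/3},\qquad \mathcal{E}_{0}\approx \frac{3}{2}\left( \frac{|a_{\ast }|}{4b}\right) ^{1/3}.
\end{equation}

\section{Extremal rotating black hole}

We return to the vicinity of the horizon and put $\kappa =0$, so that $N=\sqrt{D}x+O(x^{2})$ with $D>0$. Let the background be fixed and smooth, with $F_{+}=0$. We define
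\begin{equation}
u=eH_{+}x,\qquad \lambda =\frac{F_{+}^{\prime }}{\sqrt{D}H_{+}},\qquad k=-\frac{\omega _{+}^{\prime }R_{+}}{\sqrt{D}},
\end{equation}
and assume $|\lambda |<1$ and $|k|<1$. Just outside the horizon, these conditions make the field magnetically dominated and the horizon Killing vector timelike. Eq. (\ref{U1}) gives
\begin{equation}
\frac{U^{\prime }}{\sqrt{D}}=\gamma (1-kv)-u(v+\lambda )+O(x)(\gamma +u).
\end{equation}
A circular orbit with small $x$ thus has $\gamma =O(u)$. For bounded $u$, such orbits lie in a compact set of the $(u,\beta )$ plane, on which the remainder and its derivatives are $O(1/e)$. To this accuracy,
\begin{equation}
u=\frac{\gamma (1-kv)}{v+\lambda },\qquad \frac{U^{\prime \prime }}{\sqrt{D}eH_{+}}=\frac{u}{\gamma ^{3}}-2v-\lambda +k=-\frac{W(v)}{v+\lambda },
\end{equation}
where $v>-\lambda $ and
\begin{equation}
W(v)=(v+\lambda )(2v+\lambda -k)-(1-v^{2})(1-kv).
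\end{equation}

We have $W(-\lambda )<0<W(1)$ and $d^{2}W/dv^{2}=6(1-kv)>0$. Hence $W$ has exactly one root $v_{0}$ in $(-\lambda ,1)$, and it is simple. The condition $U^{\prime \prime }\geq 0$ holds for $v\leq v_{0}$. In this range $du/d\beta =(v-k-u/\gamma ^{3})/(v+\lambda )\leq -1$, so the orbit with $v=v_{0}$ is the innermost one:
\begin{equation}
x_{0}=\frac{\gamma _{0}(1-kv_{0})}{(v_{0}+\lambda )eH_{+}}\left[ 1+O(1/e)\right] .  \label{ext}
\end{equation}
Thus ISCO tends to a rotating extremal horizon as well. For $k=\lambda =0$ we recover the static value $\beta _{0}=1/\sqrt{2}$ of \cite{z}. We make no claim about vertical stability in this case.

\section{Particle collisions: general formulas}

For two particles in the equatorial plane,
\begin{equation}
E_{c.m.}^{2}=m_{1}^{2}+m_{2}^{2}+2\frac{X_{1}X_{2}-m_{1}m_{2}\dot{\rho}_{1}\dot{\rho}_{2}}{N^{2}}-2m_{1}m_{2}\beta _{1}\beta _{2}.
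\end{equation}
Particle 1 is charged and has the energy and angular momentum of ISCO. Particle 2 is neutral and falls inwards with fixed $E_{2}$ and $L_{2}$. We assume that $X_{2+}=E_{2}-\omega _{+}L_{2}$ is positive and bounded away from zero. Error bounds may now also depend on these parameters and on the masses. We use the two scenarios of \cite{hk,z}.

\subsection{O - scenario}

The collision takes place on the orbit, where $\dot{\rho}_{1}=0$ and $X_{1}=m_{1}N\gamma _{1}$. For small $N$,
\begin{equation}
(E_{c.m.}^{\mathrm{O}})^{2}=2m_{1}X_{2+}\frac{\gamma _{1}}{N}[1+O(N)].  \label{O}
\end{equation}

\subsection{H - scenario}

Particle 1 plunges and meets particle 2 on the horizon. Expanding $\dot{\rho}_{1}\dot{\rho}_{2}$ to order $N^{2}$ with the help of (\ref{motion}), one finds
\begin{equation}
(E_{c.m.}^{\mathrm{H}})^{2}=m_{1}^{2}+m_{2}^{2}+\left[ m_{1}^{2}\gamma _{1}^{2}\frac{X_{2}}{X_{1}}+m_{2}^{2}\gamma _{2}^{2}\frac{X_{1}}{X_{2}}-2m_{1}m_{2}\beta _{1}\beta _{2}\right] _{+}.  \label{Hs}
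\end{equation}

\section{Centre-of-mass energy of collision}

\subsection{ISCO near a nonextremal horizon}

\subsubsection{O - scenario}

Eqs. (\ref{isco}) and (\ref{O}) give
\begin{equation}
(E_{c.m.}^{\mathrm{O}})^{2}=\frac{2}{\zeta }m_{1}X_{2+}Z\,[1+O(\delta )].  \label{Ores}
\end{equation}

There is also a bound for every circular orbit in the layer that is stable in both directions. By (\ref{apr}),
\begin{equation}
\frac{\gamma }{NZ}=\frac{\gamma }{\sqrt{w}}\leq \left( \frac{1-v}{1+v}\right) ^{1/4}[1+O(l)],
\end{equation}
and $v\geq -O(l)$ by (\ref{vert}). If $v\geq 1/2$, this ratio is below $0.8$. The same is true if $v<1/2$ and $l\geq 2\epsilon $, since then $\gamma \leq 2/\sqrt{3}$ and $w\geq 4$. In the remaining case $l<2\epsilon $, the ratio is at most $1+O(\epsilon )$. Thus, for any $F_{+}$,
\begin{equation}
(E_{c.m.}^{\mathrm{O}})^{2}\leq 2m_{1}X_{2+}Z\,[1+O(\epsilon )].  \label{bound}
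\end{equation}
By (\ref{Ores}), the bound is approached as $\sigma \rightarrow 1$ from below. At fixed $\kappa $, the law $E_{c.m.}\propto b^{1/4}$ is therefore the best possible for collisions on a stable near-horizon circular orbit.

\subsubsection{H - scenario}

We integrate $j^{\prime }=-eRH$ and $X^{\prime }=m(eF-\omega ^{\prime }j)$ from ISCO to the horizon. We then use $eH_{+}x_{0}\approx w_{0}/2$ and eqs. (\ref{marg}). With relative error $O(\delta )$,
\begin{align}
\gamma _{1+}^{2} &=1+\left( \beta _{0}+\frac{w_{0}}{2}\right) ^{2}=\frac{w_{0}^{2}}{4}(5-4v_{0}), \\
\frac{X_{1+}}{m_{1}} &=N_{0}\gamma _{0}-eF_{+}x_{0}=N_{0}w_{0}\left[ (1-v_{0})-\frac{1-2v_{0}}{2}\right] =\frac{N_{0}w_{0}}{2}.
\end{align}
The first term in the brackets of (\ref{Hs}) is of order $w_{0}/N_{0}$, while all other terms are $O(w_{0})$. Hence
\begin{equation}
(E_{c.m.}^{\mathrm{H}})^{2}=\frac{\zeta ^{4}+9}{4\zeta }m_{1}X_{2+}Z\,[1+O(\delta )].  \label{Hres}
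\end{equation}

In the Schwarzschild case, $\zeta ^{4}=3$ and $Z=2\sqrt{b}$, and (\ref{Ores}), (\ref{Hres}) reproduce eqs. (63), (62) of \cite{ihk}. For $Q=2aMB$ and $\sigma \gg 1$, eq. (\ref{Hres}) gives $\frac{9}{2}m_{1}X_{2+}a_{\ast }b$, in agreement with their eq. (66).

For the Kerr metric with $Q=Q_{c}$, eq. (\ref{kerr}) shows that both energies exceed their Schwarzschild values, at the same $b$ and $X_{2+}$, by the factor $(1-a_{\ast }^{2})^{-1/8}$. The Killing energy of this orbit is dominated by its electrostatic part and equals $-a_{\ast }b+O(1)$.

For strong attraction, $\sigma \rightarrow -\infty $, we have $\zeta ^{3}\approx 2|\sigma |$ and
\begin{equation}
(E_{c.m.}^{\mathrm{H}})^{2}\approx \frac{|q_{1}F_{+}|X_{2+}}{2\kappa }.  \label{attr}
\end{equation}

\subsection{ISCO near the static limit}

In the O - scenario, (\ref{sl}) gives $(E_{c.m.}^{\mathrm{O}})^{2}=2m_{1}E_{2}T+O(1)$.

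The H - scenario is much more efficient. Let $V=|\omega _{+}|R_{+}$. On the horizon, $X_{1}=m_{1}(\mathcal{E}_{0}+V\beta _{1})$, and $\beta _{1}$ is of order $T^{3}$ by (\ref{flux}). All three terms in the brackets of (\ref{Hs}) are now comparable, and they combine into
\begin{equation}
(E_{c.m.}^{\mathrm{H}})^{2}=m_{1}\beta _{1}\frac{(X_{2}-Vm_{2}\beta _{2})^{2}+m_{2}^{2}V^{2}}{VX_{2}}+O(1).
\end{equation}
Since $X_{2}-Vm_{2}\beta _{2}=E_{2}$ on the horizon, we obtain
\begin{equation}
(E_{c.m.}^{\mathrm{H}})^{2}=\frac{q_{1}\Psi }{R_{+}}\,\frac{E_{2}^{2}+m_{2}^{2}V^{2}}{VX_{2+}}\left[ 1+O(T^{-2})\right] .  \label{Hsl}
\end{equation}
Thus \emph{$E_{c.m.}$ grows as the square root of the field strength, although $E_{2}$ is fixed and $E_{1}\rightarrow 0$.} During the plunge, the magnetic field gives particle 1 a large retrograde mechanical angular momentum without changing its Killing energy. This is the state required by the mechanism of \cite{gp}.

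For the Kerr metric with $Q=aMB$, we have $V=|a|/r_{+}$, $2M/r_{+}=1+V^{2}$ and $\Psi =B(4M^{2}-r_{+}^{2})/2$. If $E_{2}=m_{2}$ and $L_{2}=0$, then
\begin{equation}
(E_{c.m.}^{\mathrm{H}})^{2}\approx m_{1}m_{2}\frac{V(2+V^{2})}{1+V^{2}}\,b.  \label{Hkerr}
\end{equation}
For small spin this reduces to $m_{1}m_{2}|a_{\ast }|b$, as does the independently derived formula (\ref{attr}).

The corresponding Schwarzschild value is $2\cdot 3^{3/4}m_{1}m_{2}\sqrt{b}$. For $|a_{\ast }|=0.8$, eq. (\ref{Hkerr}) increases $E_{c.m.}$ by the factor $0.44\,b^{1/4}$. This is about $400$ for $b\sim 10^{12}$, the value for an electron when $M=10M_{\odot }$ and $B=10^{8}$ G \cite{ihk}.

\subsection{ISCO near an extremal horizon}

From (\ref{ext}) and (\ref{O}) we find
\begin{equation}
(E_{c.m.}^{\mathrm{O}})^{2}\approx \frac{2q_{1}H_{+}X_{2+}}{\sqrt{D}}\,\frac{v_{0}+\lambda }{1-kv_{0}}.
\end{equation}

\section{Backreaction of magnetic field: magnetized Kerr-Newman black hole}

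The results of Sec. IV apply to exact solutions too. We take the one generated by the Harrison transformation from the Kerr-Newman metric with parameters $M$, $a$, $\bar{Q}$ \cite{ernst,bh}:
\begin{equation}
ds^{2}=|\Lambda |^{2}\Sigma \left( -\frac{\Delta }{\mathcal{A}}dt^{2}+\frac{dr^{2}}{\Delta }+d\theta ^{2}\right) +\frac{\mathcal{A}\sin ^{2}\theta }{\Sigma |\Lambda |^{2}}(d\phi -\omega dt)^{2}.
\end{equation}
Here $\Delta =r^{2}-2Mr+a^{2}+\bar{Q}^{2}$, $\Sigma =r^{2}+a^{2}\cos ^{2}\theta $ and $\mathcal{A}=(r^{2}+a^{2})^{2}-\Delta a^{2}\sin ^{2}\theta $. The function $\Lambda $ is given in eq. (15) of \cite{bh}. Near the equator, $\Lambda =\Lambda _{1}-i\mu \cos \theta +O(\cos ^{2}\theta )$, where
\begin{align}
\Lambda _{1} &=1+\frac{a\bar{Q}B}{r}+\frac{B^{2}}{4}\left( r^{2}+a^{2}+\frac{2Ma^{2}}{r}\right) , \\
\mu &=B\bar{Q}\left( 1+\frac{a^{2}}{r^{2}}\right) +\frac{aB^{2}}{2}\left( 3M+\frac{Ma^{2}-\bar{Q}^{2}r}{r^{2}}\right) .
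\end{align}

In terms of the Ernst potentials $\bar{\Phi}$, $\bar{\mathcal{E}}$ of the seed, the transformation reads \cite{ernst}
\begin{equation}
\Lambda =1+B\bar{\Phi}-\frac{B^{2}}{4}\bar{\mathcal{E}},\qquad \Phi =\frac{1}{\Lambda }\left( \bar{\Phi}-\frac{B}{2}\bar{\mathcal{E}}\right) =\partial _{B}\ln \Lambda .
\end{equation}
The real part of $\Phi $ is $A_{\phi }$ up to a constant. The radial electric field of ZAMO is $\partial _{\theta }\mathrm{Im}\,\Phi /(R\sqrt{g_{\theta }})$ up to a sign. In the equatorial plane $R\,d\rho =r\Lambda _{1}dr$, so
\begin{equation}
F\propto \partial _{B}\frac{\mu }{\Lambda _{1}},\qquad H=\frac{\partial _{B}\partial _{r}\ln \Lambda _{1}}{r\Lambda _{1}}.
\end{equation}

We choose units in which $r_{+}=1$, so that $2M=1+a^{2}+\bar{Q}^{2}$ and $\kappa =(1-M)/(1+a^{2})$. On the horizon, $\mu =(1+a^{2})[B\bar{Q}+aB^{2}(1+M)/2]$. The criterion $F_{+}=0$ takes the exact form
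\begin{equation}
\bar{Q}\left[ 1-\frac{B^{2}}{4}(1-a^{2})\right] +aB(1+M)=0.  \label{cond}
\end{equation}
Direct differentiation also gives
\begin{equation}
\Lambda _{1+}^{3}H_{+}=-a\bar{Q}+B(1-Ma^{2})+\frac{a\bar{Q}B^{2}}{4}(3+a^{2}).
\end{equation}
Adding (\ref{cond}) multiplied by $a$ reduces the right hand side to $B(1+a^{2})(1+a\bar{Q}B/2)$. Thus, on the family (\ref{cond}), ISCO is given by (\ref{crit}). The collision energies are (\ref{Ores}) and (\ref{Hres}) with $\zeta ^{4}=3$ and
\begin{equation}
Z^{2}=\frac{eB(1+a^{2})^{2}(2+a\bar{Q}B)}{(1-a^{2}-\bar{Q}^{2})\Lambda _{1+}^{3}}.  \label{Zex}
\end{equation}

For $a=\bar{Q}=0$, this becomes $Z^{2}=4eBM/(1+B^{2}M^{2})^{3}$, with a maximum of about $1.04|e|$ at $B^{2}M^{2}=1/5$. This is the limitation by backreaction found in \cite{z}. (The expression given there has an extra factor $1+B^{4}M^{4}$, which we do not reproduce. It does not affect the existence of the bound.)

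With rotation, the ratio $Z^{2}/|e|$ is no longer bounded. Take $e>0$, $a>0$, $\bar{Q}<0$ and $a^{2}+\bar{Q}^{2}<1$. The left hand side of (\ref{cond}) is negative at $B=0$ and increases without bound for $B>0$, so it has one positive root. This root obeys $aB<|\bar{Q}|$, whence $2+a\bar{Q}B>1$. It has a finite nonzero limit at any point of the extremal boundary $a^{2}+\bar{Q}^{2}=1$ with $a\bar{Q}\neq 0$.

Near such a point, (\ref{Zex}) gives $Z^{2}\sim e/\kappa $, and the constant $K$ of Sec. III stays bounded. Our formulas therefore hold as long as $e\kappa \gg 1$. Choosing $\kappa \sim e^{-n}$ with $0\leq n<1$, we obtain
\begin{equation}
E_{c.m.}\propto e^{(1+n)/4}
\end{equation}
for a vertically stable ISCO in an exact Einstein-Maxwell solution.

\section{Summary and conclusion}

Whether a strong magnetic field brings ISCO to a nonextremal horizon is decided by the electric field $F_{+}$ on the equator of the horizon. If $F_{+}\neq 0$, eq. (\ref{gap}) keeps all stable circular orbits at a finite distance from it. If $F_{+}=0$, the static picture, including the velocity $1/2$, holds for any rotation. The transition between these cases is governed by the quartic (\ref{quartic}). Vertical stability selects its part $\sigma <1$ and leads to the sharp bound (\ref{bound}). We found the condition $F_{+}=0$ explicitly for the Kerr metric in a test field and for the magnetized Kerr-Newman solution.

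Rotation is also compatible with unbounded $E_{c.m.}$ at bounded Killing energies. If $A_{t}=0$ in the equatorial plane, a plunge from the retrograde ISCO gives $E_{c.m.}^{2}$ proportional to the magnetic flux through the ergoregion. The law $E_{c.m.}\propto b^{1/2}$ was obtained in \cite{ihk,z} for orbits with $\mathcal{E}_{0}\propto b$. Here it holds with $\mathcal{E}_{0}\propto b^{-1/3}$, for any nonzero spin.

Each of the two conditions constrains the field. For the Kerr metric they fix the charge to be $-aB\sqrt{M^{2}-a^{2}}$ or $aMB$, and at $a=0$ both reduce to the neutrality assumed in \cite{fr}. We have not shown that accretion drives a black hole to either value. We have also treated the particles as test ones, neglected their radiation, and taken the plunge to be exactly equatorial. These effects must be examined before the formulas are applied to astrophysical black holes.

\section{Appendix}

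Here we derive (\ref{e1}) - (\ref{e3}). By (\ref{reg}), $(N^{2})^{\prime }=2\kappa +O(x)$, and this derivative is at least $\kappa $ for $x\leq \kappa /K$. Hence, in the layer, $x=\frac{1}{2}\kappa l^{2}[1+O(l^{2})]$. Note also that $\kappa \leq K/2$. The identities
\begin{equation}
NN^{\prime }=\tfrac{1}{2}(N^{2})^{\prime },\quad NN^{\prime \prime }=\tfrac{1}{2}(N^{2})^{\prime \prime }-N^{\prime 2},\quad NN^{\prime \prime \prime }=\tfrac{1}{2}(N^{2})^{\prime \prime \prime }-3N^{\prime }N^{\prime \prime }
\end{equation}
then give
\begin{equation}
lN^{\prime }=1+O(l^{2}),\qquad \kappa l^{3}N^{\prime \prime }=-1+O(l^{2}),\qquad \kappa ^{2}l^{5}N^{\prime \prime \prime }=3+O(l^{2}).
\end{equation}
Since $\kappa l^{2}eH_{+}=w$, the second of eqs. (\ref{U1}) and its derivatives yield
\begin{equation}
\kappa l^{2}\beta ^{\prime }=-w+O(l^{2})(\gamma +w),\qquad \kappa l^{2}\beta ^{\prime \prime },\ \kappa l^{2}\beta ^{\prime \prime \prime }=O(\gamma +w).
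\end{equation}
For the electric field we have
\begin{equation}
leF=\frac{f}{l}w+O(l)w,\qquad \kappa l^{2}eF^{\prime },\ \kappa l^{2}eF^{\prime \prime }=O(w).
\end{equation}
Substitution into (\ref{U1}) gives (\ref{e1}). Substitution into
\begin{equation}
R\,\partial _{\mathcal{L}}U^{\prime }=\omega ^{\prime }R+N^{\prime }v+\frac{N\beta ^{\prime }}{\gamma ^{3}}-Nv\frac{R^{\prime }}{R}
\end{equation}
gives (\ref{eL}).

For the higher derivatives, we apply the Leibniz rule to $N\gamma $, with
\begin{equation}
\gamma ^{\prime }=v\beta ^{\prime },\qquad \gamma ^{\prime \prime }=\frac{\beta ^{\prime 2}}{\gamma ^{3}}+v\beta ^{\prime \prime },\qquad \gamma ^{\prime \prime \prime }=-\frac{3v\beta ^{\prime 3}}{\gamma ^{4}}+\frac{3\beta ^{\prime }\beta ^{\prime \prime }}{\gamma ^{3}}+v\beta ^{\prime \prime \prime }.
\end{equation}
The derivatives of $-eF+\omega ^{\prime }R\beta $ contribute $O(l)(\gamma +w)$ to $\kappa l^{3}U^{\prime \prime }$ and to $\kappa ^{2}l^{5}U^{\prime \prime \prime }$. We obtain
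\begin{equation}
\kappa l^{3}U^{\prime \prime }=\frac{w^{2}}{\gamma ^{3}}-2vw-\gamma +O(l)\left( \frac{w^{2}}{\gamma ^{3}}+2w+\gamma \right) .
\end{equation}
The main part equals $\gamma ^{-3}(w-w_{c})[w+\gamma /(1+v)]$, and the expression in parentheses equals $\gamma ^{-3}(w+w_{c})[w+\gamma /(1+v)]$. This proves (\ref{e2}).

Finally, for $\gamma \leq 3w$,
\begin{equation}
\kappa ^{2}l^{5}U^{\prime \prime \prime }=3\gamma +3vw+\frac{3w^{2}}{\gamma ^{3}}+\frac{3vw^{3}}{\gamma ^{4}}+O(l)\left( w+\frac{w^{2}}{\gamma ^{3}}+\frac{w^{3}}{\gamma ^{4}}\right) .
\end{equation}
The main part equals $3(\gamma +vw)(1+w^{2}/\gamma ^{4})$, and $w^{2}/\gamma ^{3}\leq 3w^{3}/\gamma ^{4}$. This proves (\ref{e3}).

\end{document}
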